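# Morita theory for arbitrary semigroups, and flow equivalence of subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morita theorems have been available only for factorizable semigroups and for semigroups that reduce to them. We prove one with no hypothesis: two semigroups have equivalent categories of closed acts if and only if they receive local isomorphisms from a common semigroupoid. For factorizable and finite semigroups this relation is the usual Morita equivalence. We then prove that two arbitrary subshifts are flow equivalent if and only if their semigroups of words are Morita equivalent. As a by-product, continuous orbit equivalence implies flow equivalence for all subshifts. We also identify the categories of closed acts of countable semigroupoids, and show that the competing definition by firm acts depends on the continuum hypothesis.

## 1. Introduction

### Previous results

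A left act $M$ over a semigroup $S$ is *firm* if $S\otimes_S M\to M$ is bijective. Call $S$ and $T$ *firmly equivalent* if their categories of firm left acts are equivalent.

Building on Talwar [Ta], Lawson [La] characterized this relation for semigroups with local units, by Cauchy completions, joint enlargements, Morita contexts and local isomorphisms. The characterization by Morita contexts with surjective pairings was extended to firm semigroups by Laan, Márki and Reimaa [LMR], and to factorizable semigroups ($S^2=S$) by Laan and Reimaa [LR]. Finite semigroups [RLT] and certain fair semigroups [LM] are handled by passing to a factorizable subsemigroup. To my knowledge, no Morita theorem is known for arbitrary semigroups. For rings, general equivalences of quotient module categories are described by contexts after passing to rings of quotients; see [CLW].

In symbolic dynamics, Costa and Steinberg [CS] proved that the Cauchy completion of the syntactic semigroup is an invariant of flow equivalence. It is far from complete, even for shifts of finite type. Continuous orbit equivalence is known to imply flow equivalence for irreducible shifts of finite type [MM], for all shifts of finite type [CEOR], and for sofic shifts with effective groupoids [BC]. For general subshifts, the criteria in [CEOR, BC] impose additional conditions on cocycles.

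### The Morita theorem

Semigroups are nonempty. A right $S$-act $A$ is *closed* if the map
$$A\to \operatorname{Hom}_S(S,A),\qquad a\mapsto(s\mapsto as),$$
is bijective. This is the ring-theoretic usage; in [La], "closed" means firm. Write $\operatorname{CAct}(S)$ for the category of closed right acts.

**Definition.** $S$ and $T$ are *Morita equivalent* if $\operatorname{CAct}(S)\simeq\operatorname{CAct}(T)$.

This agrees with firm equivalence for factorizable and finite semigroups (Corollary 3.3). Theorem D explains why we use closed acts beyond those classes.

A *semigroupoid* is a small category in which identities are not required. A semigroup is a semigroupoid with one object. A *ray* at the object $i_0$ is a sequence $x$ of arrows
$$i_0\xleftarrow{x_1}i_1\xleftarrow{x_2}i_2\leftarrow\cdots .$$
Put $x_{m,n}=x_{m+1}\cdots x_n$. For $0\le n_0<n_1<\cdots$, the ray $(x_{n_0,n_1},x_{n_1,n_2},\dots)$ is a *contraction* of $x$. *Equivalence* of rays is the equivalence relation generated by contraction.

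Let $S^1$ be $S$ with a new identity. A homomorphism $\theta\colon C\to S$ from a semigroupoid is a *local isomorphism* if the following hold.

- **(L1)** If $u,v$ are parallel arrows with $\theta u=\theta v$, then for every arrow $w$ and ray $z$ composable with them, $wuz_{0,n}=wvz_{0,n}$ for some $n$.
- **(L2)** For every arrow $w$, ray $z$ and $d\in S^1$, there are $n$ and an arrow $u$ from the source of $z_n$ to the target of $w$ with $\theta(u)=\theta(w)\,d\,\theta(z_{0,n})$.
- **(L3)** Every ray of $S$ is equivalent to the image of a ray of $C$.

This is modelled on Lawson's definition, with arbitrary rays replacing the constant rays $(e,e,\dots)$ at idempotents.

**Theorem A.** *For arbitrary semigroups $S$ and $T$, the following are equivalent.*

1. *$S$ and $T$ are Morita equivalent.*
2. *There are a semigroupoid $C$ and local isomorphisms $S\leftarrow C\to T$.*
3. *There are a set $I$ with $|I|\le|S^1||T^1|$ and subsets $U_{ij}\subseteq S\times T$ with $U_{ij}U_{jk}\subseteq U_{ik}$ for $i,j,k\in I$, such that both projections of the resulting semigroupoid are local isomorphisms.*

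Here $U_{ij}$ is the set of arrows $j\to i$. Morita contexts and enlargements cannot replace (2); see Example 3.4.

### Flow equivalence

Let $X$ be a nonempty two-sided subshift over a finite alphabet, with shift $\sigma$. For $x\in X$ put $x^+=x_0x_1\cdots$, and let $X^+=\{x^+:x\in X\}$. The suspension of $X$ is $(X\times\mathbb R)/{\sim}$, where $(\sigma x,t)\sim(x,t+1)$. Subshifts are *flow equivalent* if some homeomorphism of their suspensions maps flow lines onto flow lines and preserves their direction.

Let $S_X$ consist of $0$ and the nonempty words occurring in $X$. The product is concatenation if the result occurs in $X$, and $0$ otherwise. Its only factorizable subsemigroup is $\{0\}$.

**Theorem B.** *For arbitrary subshifts $X$ and $Y$, the following are equivalent.*

1. *$X$ and $Y$ are flow equivalent.*
2. *$S_X$ and $S_Y$ are Morita equivalent.*
3. *There are continuous maps $\varphi\colon X^+\to Y^+$, $\psi\colon Y^+\to X^+$, $c,e\colon X^+\to\mathbb Z$ and $d,f\colon Y^+\to\mathbb Z$, and a constant $K$, such that for all $x,y$ and all $i\ge K$,*
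$$\begin{aligned}\varphi(\sigma x)_i&=\varphi(x)_{i+c(x)}, &\quad (\psi\varphi x)_i&=x_{i+e(x)},\\ \psi(\sigma y)_i&=\psi(y)_{i+d(y)}, &\quad (\varphi\psi y)_i&=y_{i+f(y)}.\end{aligned}\tag{$*$}$$

A *continuous orbit equivalence* is a homeomorphism $\varphi\colon X^+\to Y^+$ such that $\sigma^{k(x)}\varphi(\sigma x)=\sigma^{l(x)}\varphi(x)$ for continuous $k,l\colon X^+\to\mathbb N$, and likewise for $\varphi^{-1}$. It satisfies $(*)$ with $\psi=\varphi^{-1}$ and $e=f=0$.

**Corollary.** *If $X^+$ and $Y^+$ are continuously orbit equivalent, then $X$ and $Y$ are flow equivalent.*

### Two complements

Closed acts also make sense over semigroupoids (§2).

**Theorem C.** *A category is equivalent to $\operatorname{CAct}(C)$ for a countable semigroupoid $C$ if and only if it is equivalent to the category of sheaves on a countable category, for a Grothendieck topology generated by countably many sieves.*

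This is a categorical analogue of the presentation of quasi-Polish spaces by countable transitive relations [BPS].

**Theorem D.** *There are two countable semigroups with computable multiplication that are firmly equivalent if and only if the continuum hypothesis holds. By contrast, Morita equivalence of countable semigroups is a $\Sigma^1_2$ relation, and so is unchanged by forcing.*

Thus no forcing-invariant criterion, such as the existence of a countable enlargement or Morita context, can describe firm equivalence in general.

The use of infinite sequences in place of idempotents goes back to Bass's T-nilpotence and to Quillen's notes [Qu]. We use standard facts on sites and sheafification [Jo, C2.1–C2.2].

## 2. Closed acts and rays

Let $C^1$ be the category obtained by adjoining new identities to a semigroupoid $C$. A right $C$-act is a presheaf on $C^1$. Let $iC^1$ be the representable act at $i$, and let $iC$ be the sieve of nonidentity arrows into $i$. An act $A$ is *closed* if $\operatorname{Hom}(iC^1,A)\to\operatorname{Hom}(iC,A)$ is bijective for every $i$.

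The *stalk* of $A$ at a ray $x$ is
$$P_x(A)=\varinjlim\bigl(A(i_0)\to A(i_1)\to\cdots\bigr).$$
We write $[a,n]$ for the germ of $a\in A(i_n)$. Equivalent rays have isomorphic stalk functors. Say that a sieve $R$ on $i$ *covers* if every ray $x$ at $i$ has $x_{0,n}\in R$ for some $n$.

**Lemma 2.1.** *The covering sieves form a Grothendieck topology whose sheaves are the closed acts. A map of acts is a local bijection, that is, becomes invertible under sheafification $\mathbf a$, if and only if it is bijective on all stalks.*

*Proof.* Stability follows by prefixing an arrow to a ray, and transitivity by passing to a tail.

The sieves $iC$ cover. They form a coverage, because their pullbacks along nonidentity arrows are maximal. So the closed acts are the sheaves for the topology $J_0$ that these sieves generate. Suppose $R\notin J_0$. By transitivity, $x_1^*R\notin J_0$ for some $x_1\in iC$. Repeating this produces a ray that never enters $R$. Hence $J_0$ consists exactly of the covering sieves.

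A map $f$ is locally injective if $\{s:as=a's\}$ covers whenever $f(a)=f(a')$. It is locally surjective if $\{s:bs\in\operatorname{im}f\}$ covers for every $b$. Since tails of rays are rays, these conditions say that all stalk maps are injective, respectively surjective. ∎

In particular $P_x(\mathbf aA)\cong P_x(A)$. On the topos $\operatorname{CAct}(C)$, the stalk functors therefore preserve colimits and finite limits, and jointly reflect isomorphisms.

**Lemma 2.2.** *A left $S$-act $M$ is firm if and only if $-\otimes_SM$ inverts all local bijections. Morita equivalence implies firm equivalence.*

*Proof.* The right adjoint of $-\otimes M$ sends a set $V$ to $V^M$, and $\operatorname{Hom}(S,V^M)=V^{S\otimes M}$. So $M$ is firm if and only if all $V^M$ are closed. This is equivalent to the stated condition.

The colimit-preserving functors from right acts to sets are the functors $-\otimes M$. Hence the category of firm left acts is equivalent to the category of colimit-preserving functors $\operatorname{CAct}(S)\to\mathbf{Set}$. ∎

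## 3. Proof of Theorem A

The implication (3)⇒(2) is trivial.

### (2) implies (1)

We prove a variant of the comparison lemma for sites, which is used again in §6. For general criteria of this kind see [Ca].

**Proposition 3.1.** *Let $(D,J)$ be a small site. Let $\theta\colon C\to D$ be a homomorphism satisfying (L1) and (L2), where $d$ now ranges over the arrows of $D$ for which the product is defined. Suppose that restriction $\theta^*$ of presheaves preserves and reflects local bijections. Then*
$$\mathbf a\theta^*\colon\operatorname{Sh}(D,J)\to\operatorname{CAct}(C)$$
*is an equivalence.*

*Proof.* The right adjoint of $\theta^*$ is given by $(\theta_*A)(k)=\operatorname{Hom}(\theta^*D(-,k),A)$. It sends closed acts to sheaves, because $\theta^*$ preserves local bijections. Thus $\mathbf a\theta^*\dashv\theta_*$, and the left adjoint reflects isomorphisms. By the triangle identity, it suffices to show that $\theta^*\theta_*A\to A$ is a local bijection for closed $A$.

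Put $Y_i=\mathbf a(iC^1)$ and $N_i=\mathbf a\theta^*D(-,\theta i)$. Then $\theta$ induces maps $\eta_i\colon Y_i\to N_i$, natural in $i$. The counit at $i$ is
$$\operatorname{Hom}(\eta_i,A)\colon\operatorname{Hom}(N_i,A)\to\operatorname{Hom}(Y_i,A).$$

Take arrows $i\xleftarrow{w}j\xleftarrow{w'}k$ of $C$. On stalks, (L1) says that $Y_w$ identifies any two germs identified by $\eta_j$. So $Y_w$ factors through $\operatorname{im}\eta_j$. On stalks, (L2) says that $N_{w'}$ lands in $\operatorname{im}\eta_j$. The composite $\delta\colon N_k\to\operatorname{im}\eta_j\to Y_i$ satisfies
$$\delta\eta_k=Y_{ww'},\qquad \eta_i\delta=N_{ww'}.$$
Along any ray, these maps give $\operatorname{Hom}(Y_{i_n},A)\to\operatorname{Hom}(N_{i_{n+2}},A)$. Their composites with the counit, in either order, are the transition maps. So the counit is bijective on stalks. ∎

Now let $\theta\colon C\to S$ be a local isomorphism. We have $P_z\theta^*=P_{\theta z}$. By (L3) and Lemma 2.1, $\theta^*$ preserves and reflects local bijections. Proposition 3.1 with $D=S^1$ gives $\operatorname{CAct}(S)\simeq\operatorname{CAct}(C)$. This proves (2)⇒(1).

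### (1) implies (3)

Identify $\operatorname{CAct}(S)$ and $\operatorname{CAct}(T)$ with one category $\mathcal E$. It has the generators $G=\mathbf a(S^1)$ and $H=\mathbf a(T^1)$. An object $A$ corresponds to the $S$-act $\operatorname{Hom}(G,A)$ and to the $T$-act $\operatorname{Hom}(H,A)$.

Left multiplication by $s\in S^1$ induces $\bar s\colon G\to G$. The map $s\mapsto\bar s$ is the unit of sheafification, so it is a local bijection. This gives the following facts.

- **(a)** If $\bar s=\bar s'$, then for every $S$-ray $x$ we have $sx_{0,n}=s'x_{0,n}$ for large $n$.
- **(b)** If $f\colon G\to G$, then for every $S$-ray $x$ we have $f\bar x_{0,n}\in\bar S$ for large $n$.

Also, a covering sieve gives a jointly epimorphic family of maps $G\to G$. The same statements hold for $T$ and $H$.

Since $H$ is a generator, the elements $s\in S^1$ for which $\bar s$ factors through a map $p_s\colon H\to G$ form a covering sieve. Choose one $p_s$ for each such $s$, and put
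$$I=\{p_s\bar t: t\in T^1\},\qquad I'=\operatorname{Hom}(G,H).$$
Then $|I|\le|S^1||T^1|$. Both families are jointly epimorphic, $I\bar T\subseteq I$, and $I'\bar S\subseteq I'$.

**Lemma 3.2.** *For every $S$-ray $x$ there are $0=n_0<n_1<\cdots$, maps $p_k\in I$ and $q_k\in I'$, and elements $t_k\in T$ such that*
$$p_{k-1}q_k=\bar x_{n_{k-1},n_k},\qquad q_kp_k=\bar t_k\qquad(k\ge1).$$
*Any member of $I$ through which $\bar x_1$ factors may be prescribed as $p_0$. The same holds with $(S,G,I)$ and $(T,H,I')$ interchanged.*

*Proof.* Let $P=P_x$ and $\xi_n=[1,n]\in P(G)$. Then $\xi_m=\bar x_{m,n}\xi_n$, and every element of $P(G)$ has the form $\bar s\xi_n$. Since $P$ preserves jointly epimorphic families, $\xi_0=p_0\eta_0$ for some $p_0\in I$ and $\eta_0\in P(H)$. Any $p_0$ through which $\bar x_1$ factors will do.

Suppose $\xi_m=p_{k-1}\eta_{k-1}$, where $m=n_{k-1}$. Write $\eta_{k-1}=q\xi_n$ with $q\in I'$ and $n>m$. The germs $[p_{k-1}q,n]$ and $[\bar x_{m,n},n]$ are equal. After increasing $n$ and multiplying $q$ by the intervening terms of $x$, we get $p_{k-1}q=\bar x_{m,n}$. Put $q_k=q$ and $n_k=n$.

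Now write $\xi_n=p\eta$ with $p\in I$. By (b) for $T$, the elements $t\in T$ with $qp\bar t\in\bar T$ form a covering sieve. So $\eta=\bar t\eta_k$ for one of them. Put $p_k=p\bar t$ and continue. ∎

In particular, the stalk functor of any $S$-ray is isomorphic to that of a $T$-ray, and conversely.

For $p,p'\in I$ define
$$U_{p,p'}=\{(s,t)\in S\times T:\ pq=\bar s\text{ and }qp'=\bar t\text{ for some }q\colon G\to H\}.$$
If $q$ and $q'$ witness elements of $U_{p,p'}$ and $U_{p',p''}$, then $qp'q'$ witnesses their product. So these sets form a semigroupoid $C$. Every $(s,t)\in U_{p,p'}$ satisfies $\bar sp'=p\bar t$.

We check the axioms for both projections. Let $w=(s,t)\in U_{p,p'}$ have witness $q$. Let $z$ be a ray whose terms $(s_n,t_n)\in U_{p_{n-1},p_n}$ have witnesses $q_n$.

**(L1).** Let $(a,b),(a',b')\in U_{p',p_0}$.

- If $a=a'$, then $\bar t\bar b=qp'\bar b=q\bar ap_0=\bar t\bar b'$.
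- If $b=b'$, then $\bar a\bar s_1=\bar ap_0q_1=p'\bar bq_1=\bar a'\bar s_1$.

In either case (a) gives $w(a,b)z_{0,n}=w(a',b')z_{0,n}$ for large $n$.

**(L2).** For $d\in S^1$ put $q'=q\bar d\bar s_1\cdots\bar s_n$. Then
$$pq'=\overline{sds_1\cdots s_n},\qquad q'p_n=(q\bar dp_0)\,\bar t_1\cdots\bar t_n .$$
By (b), the second map lies in $\bar T$ for large $n$, so $q'$ witnesses the required arrow. For $d\in T^1$ put $q'=\bar t\bar dq_1\bar s_2\cdots\bar s_n$. Then
$$q'p_n=\overline{tdt_1\cdots t_n},\qquad pq'=(p\bar t\bar dq_1)\,\bar s_2\cdots\bar s_n,$$
and the second map lies in $\bar S$ for large $n$.

**(L3).** By Lemma 3.2, every ray of $S$ or of $T$ has a contraction that lifts to $C$.

This proves Theorem A. ∎

### Comparison with the classical theory

**Corollary 3.3.** *If each of $S,T$ is factorizable or finite, then they are Morita equivalent if and only if they are firmly equivalent.*

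*Proof.* One direction is Lemma 2.2. For the other, the inclusion $S^n\to S$ is always a local isomorphism, and if $S$ is finite then some $S^n$ is factorizable. So we may assume that $S$ and $T$ are factorizable.

By [LR], firm equivalence gives a Morita context with surjective pairings $\langle\ ,\ \rangle\colon P\otimes Q\to S$ and $[\ ,\ ]\colon Q\otimes P\to T$. For $p,p'\in P$ put
$$U_{p,p'}=\{(\langle p,q\rangle,[q,p']):q\in Q\}.$$
The product of the arrows given by $q$ and $q'$ is given by $q\langle p',q'\rangle=[q,p']q'$. This formula yields (L1) for both projections. Condition (L2) holds with $n=1$ because $Q$ is a biact. By surjectivity of the pairings, every ray lifts. Now apply Theorem A. ∎

**Example 3.4.** The inclusion $(\mathbb Z_{>0},+)\to\mathbb Z$ is a local isomorphism. However, no Morita context with nonempty biacts joins these semigroups, so they have no joint enlargement either. Indeed, in such a context we could choose $p,q$ with $[q,p]$ the identity of $\mathbb Z$. Then $s=\langle p,q\rangle$ would be a positive integer with $2s=3s$.

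## 4. Theorem B: the algebraic implications

### (1) implies (2)

We use two classical theorems.

- Flow equivalence of subshifts is generated by conjugacies and symbol expansions $a\mapsto a\diamond$, where $\diamond$ is a new letter [PS]; see also [CS].
- Every conjugacy of subshifts is a composite of bipartite codes [Na]. If $X$ and $Y$ are related by a bipartite code, there is a subshift $Z$ whose letters alternate between disjoint alphabets $U$ and $V$. Up to renaming letters, $X$ is $Z$ read in blocks $UV$, and $Y$ is $Z$ read in blocks $VU$.

So it suffices to compare $X$ with the subshift $Z$ generated by $\theta(X)$, where $\theta$ is a symbol expansion or an injective substitution with values in $UV$.

In both cases $\theta$ induces an injective homomorphism $S_X\to S_Z$, so (L1) holds. A word of $Z$ that begins and ends with images of letters is the image of a word of $X$. This gives (L2) with $n=1$.

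Every ray of $S_Z$ is equivalent either to the *null ray* $(0,0,\dots)$ or to the ray of letters of a point of $Z^+$. Such a point has a tail in $\theta(X^+)$, which gives (L3). Theorem A applies.

### (2) implies (3)

Use the notation $\mathcal E,G,H$ of §3, with $S=S_X$ and $T=S_Y$. Regard points of $X^+$ and $Y^+$ as rays of letters. Write $\xi_{x,n}=[1,n]\in P_x(G)$ and $\eta_{y,n}=[1,n]\in P_y(H)$.

**Addresses.** Let $x\in X^+$. The left $S$-act $P_x(G)=P_x(S^1)$ has a zero, the germ of $0$. For a word $w$, the germ $[w,n]$ is nonzero exactly when $w\sigma^nx\in X^+$. We call $w\sigma^nx$ its *address*. Two nonzero germs are equal exactly when they have the same address and the same value of $|w|-n$. Consequently:

- For each $m$, a nonzero germ $v$ factors uniquely as $v=w\,v^{(m)}$ with $|w|=m$. The word $w$ is a prefix of the address $\operatorname{ad}v$.
- Any two nonzero germs satisfy $v^{(a)}=v'^{(b)}$ for some $a,b$.
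- If $v=[w,n]$ has address $x'$, the isomorphism $P_{x'}\cong P_{\sigma^nx}\cong P_x$ sends $\xi_{x',0}$ to $v$.

The same holds for $P_y(H)$. Zeros and addresses are determined by the left actions, so isomorphisms of functors preserve them.

The functor $P_x$ has the endomorphism $\zeta[a,n]=[a0,n]$, which collapses $P_x(G)$ to its zero. By Lemma 3.2, $P_x$ is isomorphic to the stalk functor of a $T$-ray. This ray is not equivalent to the null ray. Otherwise $P_x(H)$ would be a singleton, and since $H$ is a generator, $P_x$ would have only one endomorphism. So $P_x\cong P_y$ for some $y\in Y^+$, and nonzero elements of $P_x(H)$ have addresses in $Y^+$.

Every $p\colon H\to G$ preserves zero on $P_x$. Indeed, $\zeta$ fixes $0\in P_x(H)$ by naturality, so $p(0)=p\zeta(0)=\zeta p(0)=0$.

**Sections.** A *section* of $A\in\mathcal E$ over $X^+$ is a family $h_x\in P_x(A)$ that is locally of the form $r\xi_{x,n}$, with $r\colon G\to A$ and $n$ fixed. Every germ extends to a section, and morphisms of $\mathcal E$ carry sections to sections. Two sections that agree at $x$ agree near $x$, because an equality of germs involves only finitely many letters of $x$.

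**Lemma 4.1.** *Let $h,h'$ be nowhere zero sections, both of $G$ or both of $H$. Then $x\mapsto\operatorname{ad}h_x$ is continuous, and each $h^{(m)}$ is a section. Moreover, there is a continuous $c\colon X^+\to\mathbb Z$ such that $(\operatorname{ad}h'_x)_i=(\operatorname{ad}h_x)_{i+c(x)}$ for all $i$ beyond a constant independent of $x$.*

*Proof.* Write $h_x=w\,h_x^{(m)}$ and extend $h_x^{(m)}$ to a section $v$. Then $h=wv$ near $x$. This proves the first two claims. It follows that an equality $h_x^{(a)}=h_x'^{(b)}$ persists near $x$. Choose a finite clopen partition with such an equality on each piece, and put $c=a-b$ there. ∎

There is a nowhere zero section $h$ of $H$ over $X^+$. To construct it, write $\xi_{x,0}=pv$ at a given $x$, with $p\colon H\to G$, and extend $v$ to a section. The equality persists near $x$, so $v$ is nonzero there. Patch along a finite clopen partition. Symmetrically, choose a nowhere zero section $k$ of $G$ over $Y^+$. Define continuous maps
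$$\varphi(x)=\operatorname{ad}h_x,\qquad\psi(y)=\operatorname{ad}k_y.$$

Transport $h_{\sigma x}$ along the isomorphism $P_{\sigma x}\cong P_x$ given by $[a,n]\mapsto[a,n+1]$. The result is a nowhere zero section with address $\varphi(\sigma x)$. Comparing it with $h$ by Lemma 4.1 gives the function $c$ in $(*)$.

Next choose isomorphisms $g_x\colon P_{\varphi x}\to P_x$ with $g_x(\eta_{\varphi x,0})=h_x$. Locally $k_y=r\eta_{y,m}$ for some $r\colon H\to G$, and then
$$g_x(k_{\varphi x})=r\,h_x^{(m)}.$$
So $x\mapsto g_x(k_{\varphi x})$ is a nowhere zero section of $G$, with address $\psi\varphi x$. Comparing it with $\xi_{x,0}$ gives $e$. The functions $d$ and $f$ are obtained symmetrically. ∎

## 5. Theorem B: (3) implies (1)

The difficulty is that $(*)$ contains no assumption on the sign of $c$. We obtain positivity from the geometry of trees.

Let $\mathcal G_X$ be the groupoid of triples $g=(x,a-b,x')$ with $x,x'\in X^+$, $a,b\ge0$ and $\sigma^ax=\sigma^bx'$. Its product is $(x,k,x')(x',l,x'')=(x,k+l,x'')$. The middle entry is the *lag*. The *length* $|g|$ is the least possible value of $a+b$. It is subadditive and bounds the absolute value of the lag.

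The isotropy group at $x$ is trivial unless $x$ is eventually periodic. In that case it is infinite cyclic, and its *positive generator* has lag equal to the least eventual period.

Write $c_n=\sum_{j<n}c\circ\sigma^j$, and similarly for other functions. By $(*)$,
$$\Phi(x,a-b,x')=(\varphi x,\ c_a(x)-c_b(x'),\ \varphi x')$$
defines a functor $\mathcal G_X\to\mathcal G_Y$. Define $\Psi$ from $\psi,d$ in the same way, and put $\varepsilon_x=(x,e(x),\psi\varphi x)$. Enlarge $K$ so that $|\Phi g|\le K|g|$ and $|\varepsilon_x|\le K$, and so that the symmetric bounds hold.

Define $u\colon X^+\to\mathbb Z$ by the case $n=1$ of the following identity, which then holds for all $n\ge 0$:
$$\varepsilon_x\,\Psi\Phi(x,n,\sigma^nx)\,\varepsilon_{\sigma^nx}^{-1}=(x,u_n(x),\sigma^nx).\tag{5.1}$$
Explicitly, $u(x)=e(x)+d_{K+c(x)}(\varphi x)-d_K(\varphi\sigma x)-e(\sigma x)$, so $u$ is continuous.

If $u(x)\ne1$, then $(x,u(x)-1,x)$ has nonzero lag and bounded length. Only finitely many $x$ admit such an arrow. So $\{u\neq1\}$ is a finite open set, and hence consists of isolated points.

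**Step 1. For some $j$, we have $c_j>0$ outside a finite set of isolated points.**

Let $\delta(x,x')$ be the first index at which $x$ and $x'$ differ. Choose $N\ge2K$ such that $\delta(x,x')\ge N$ implies
$$c(x)=c(x'),\qquad e(x)=e(x'),\qquad\delta(\varphi x,\varphi x')\ge2K.$$
If $\delta(x,x')=N$, then $(*)$ gives $\delta(\psi\varphi x,\psi\varphi x')\le N+K$. By uniform continuity of $\psi$, we then have $\delta(\varphi x,\varphi x')\le M$ for a constant $M$.

Fix a nonisolated point $x$ and an integer $j\ge0$. Choose $x'$ with $\delta(x,x')=N+m$, where $m\ge j$. For $0\le i\le m$ put
$$\delta_i=\delta(\varphi\sigma^ix,\varphi\sigma^ix').$$
Each $\delta_i$ is at least $2K$, and $\delta_m\le M$. So $(*)$ gives $\delta_i=\delta_{i+1}+c(\sigma^ix)$. Therefore
$$c_i(x)=c_m(x)+\delta_m-\delta_i\le c_m(x)+M\qquad(0\le i\le m).\tag{5.2}$$

The triples $(\varphi x,k,y)\in\mathcal G_Y$ are the vertices of a tree, in which the parent of $(\varphi x,k,y)$ is $(\varphi x,k+1,\sigma y)$. Call $k$ the *height*. The distance between vertices $w,w'$ is $|w^{-1}w'|$. The vertex $w_i=\Phi(x,i,\sigma^ix)$ has height $c_i(x)$.

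Since $\sigma$ is continuous and finite-to-one, no $\sigma^ix$ is isolated. So $u=1$ along the orbit of $x$, and (5.1) gives
$$|i-l|/K-2\ \le\ \operatorname{dist}(w_i,w_l)\ \le\ K|i-l|.$$
By stability of quasi-geodesics [BH, III.H.1.7], $w_j$ lies within a distance $K_1=K_1(K)$ of the geodesic $[w_0,w_m]$.

This geodesic is contained in the union of the geodesics $[w_i,w_{i+1}]$. By (5.2), its heights are at most $c_m(x)+M+K$. It first ascends and then descends to $w_m$, so it descends for at most $M+K$ steps. Each of its vertices $v$ therefore has height at least $\operatorname{dist}(w_0,v)-2(M+K)$. Hence
$$c_j(x)\ \ge\ j/K-2-2K_1-2(M+K).$$
For large $j$ this is positive at every nonisolated $x$. Then $\{c_j\le0\}$ is a compact set of isolated points, so it is finite. Fix such a $j$.

**Step 2. The point $\varphi x$ is eventually periodic if and only if $x$ is.**

Suppose $x$ is not eventually periodic. Its orbit meets $\{c_j\le0\}$ finitely often, so $c_n(x)-c_l(x)$ is bounded below for $n\ge l$. Iterating $(*)$ gives
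$$\varphi(\sigma^nx)_i=\varphi(x)_{i+c_n(x)}$$
for all $i$ beyond a constant independent of $n$. If $\varphi x$ were eventually periodic, the points $\varphi(\sigma^nx)$ would form a finite set. This is impossible, because $(*)$ shows that $\varphi$ is finite-to-one.

The same argument applies to $\psi$. Since $\psi\varphi x$ and $x$ share a tail, the converse follows.

**Step 3. We can modify $c$ and $d$ so that $c_n,d_n\to\infty$ uniformly and $u_n-n$ is uniformly bounded.**

For a periodic orbit $O\subseteq X^+$, let $\pi(O)$ be the least eventual period of the points of $\varphi(O)$. The sum $c(O)=\sum_{x\in O}c(x)$ is a multiple of $\pi(O)$.

Suppose $O$ misses the finite set $W=\{u\ne1\}\cup\{c_j\le0\}$. Then $c(O)>0$. By (5.1), $\Psi\Phi$ is bijective on the isotropy groups at points of $O$. All the groups involved are infinite cyclic, so $\Phi$ is bijective on them too. Hence $c(O)=\pi(O)$.

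Only finitely many periodic orbits meet $W$. On each, change $c$ at one isolated point by a multiple of $\pi(O)$ so that $c(O)=\pi(O)$. The function $c$ stays continuous, and $(*)$ still holds with a larger $K$. Modify $d$ in the same way, and redefine $\Phi,\Psi,u$ accordingly.

Now $\Phi$ and $\Psi$ send positive generators of isotropy groups to positive generators. So $u-1$, which still has finite support, sums to zero on every periodic orbit. A forward orbit visits each nonperiodic point at most once. It follows that $u_n-n$ is uniformly bounded.

Similarly, $c_j$ is still at least $1$ outside a finite set, and it has positive sum on each of the finitely many periodic orbits meeting that set. So
$$\sum_{l<n}c_j\circ\sigma^l=j\,c_n+O(1)$$
tends to infinity uniformly. The symmetric statements hold on $Y^+$.

**Step 4. Maps of the two-sided shifts.**

From now on $x\in X$. For $n\in\mathbb Z$ put $\langle x,n\rangle=(x^+,n,(\sigma^nx)^+)\in\mathcal G_X$, and let $c(x,n)$ be the lag of $\Phi\langle x,n\rangle$. By Step 3, $c(x,n)\to\pm\infty$ uniformly as $n\to\pm\infty$. Define
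$$F(x)_i=\varphi\bigl((\sigma^nx)^+\bigr)_{i-c(x,n)}\qquad(n\ll0).$$
By $(*)$, this is independent of $n$ below a bound depending only on $i$. So $F\colon X\to Y$ is continuous, and
$$F(\sigma^nx)=\sigma^{c(x,n)}F(x).$$
Also $F(x)_i=\varphi(x^+)_i$ for $i$ beyond a constant. Thus the arrows $\gamma_x=(\varphi(x^+),0,(Fx)^+)$ have bounded length. Define $d(y,n)$, $F'\colon Y\to X$ and $\gamma'_y$ symmetrically.

Put $m(x,n)=d(Fx,c(x,n))$, so that $F'F(\sigma^nx)=\sigma^{m(x,n)}F'F(x)$. We have
$$\langle Fx,c(x,n)\rangle=\gamma_x^{-1}\,\Phi\langle x,n\rangle\,\gamma_{\sigma^nx}.$$
Apply $\Psi$ and take lags. By (5.1) and Step 3,
$$m(x,n)=n+O(1).\tag{5.3}$$

The arrows $\varepsilon_{x^+}\Psi(\gamma_x)\gamma'_{Fx}=(x^+,b(x),(F'Fx)^+)$ have bounded length. Using this at $\sigma^nx$, we obtain
$$(F'Fx)_{i+m(x,n)}=x_{i+n+b(\sigma^nx)}$$
for all $i$ beyond a constant. The integer $n+b(\sigma^nx)-m(x,n)$ is bounded, so it takes some value $r(x)$ for infinitely many $n<0$. Hence $F'Fx=\sigma^{r(x)}x$.

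**Step 5. The flow equivalence.**

Choose $L$ with $c_L>0$ everywhere. For $n\in\mathbb Z$ put
$$\lambda_x(n)=\frac1L\sum_{l=0}^{L-1}c(x,n+l),$$
and interpolate linearly. Then $\lambda_x$ is an increasing homeomorphism of $\mathbb R$. It satisfies $\lambda_x(n)=c(x,n)+O(1)$ and $\lambda_x(t+1)=c(x,1)+\lambda_{\sigma x}(t)$. So
$$\Lambda[x,t]=[Fx,\lambda_x(t)]$$
is a well-defined continuous map of suspensions. It maps flow lines onto flow lines and preserves their direction. Define $\lambda'$ and $\Lambda'$ symmetrically.

We have $\Lambda'\Lambda[x,t]=[x,\kappa_x(t)]$, where $\kappa_x=r(x)+\lambda'_{Fx}\circ\lambda_x$. This is an increasing homeomorphism of $\mathbb R$, and $\kappa_x(t)-t$ is bounded by (5.3). So $\Lambda'\Lambda$ maps each nonclosed flow line bijectively onto itself. On a closed flow line it is a covering map of degree one, and so is also bijective.

By symmetry $\Lambda\Lambda'$ is bijective. Hence $\Lambda$ is a continuous bijection of compact Hausdorff spaces, and is a flow equivalence. This proves Theorem B. ∎

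## 6. Proof of Theorem C

One direction follows from Lemma 2.1, since the sieves $iC$ generate the topology.

For the other, let $D$ be a countable category, which we may assume nonempty. List its arrows as $g_0,g_1,\dots$. Let the topology $J$ be generated by sieves $R_0,R_1,\dots$ on objects $d_0,d_1,\dots$.

Define a countable semigroupoid $C$ as follows. An object is a triple $(d,n,\Sigma)$, where $d$ is an object of $D$, $n\in\mathbb N$, and $\Sigma$ is a finite set of arrows with source $d$ that contains $1_d$. An arrow $(d',n',\Sigma')\to(d,n,\Sigma)$ is an arrow $f\colon d'\to d$ such that $n'>n$ and, for all $g\in\Sigma$ and $k\le n$:

- **(i)** $gf\in\Sigma'$, and $g_kgf\in\Sigma'$ whenever this product is defined;
- **(ii)** $gf\in R_k$ whenever $g$ has target $d_k$.

These arrows are closed under composition. The forgetful map $\theta\colon C\to D$ is faithful, so (L1) holds.

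Let $z$ be a ray of $C$, and let $\Sigma_m$ be the third component of its $m$-th object. By (i), $z_{0,m}\in\Sigma_m$ for all $m$. Applying (i) again, we obtain
$$gz_{0,m}\in\Sigma_m\quad\text{for every composable arrow $g$ of $D$ and all large $m$.}\tag{6.1}$$

Given an arrow $w$ of $C$ and a composable arrow $h$ of $D$, consider $whz_{0,m}$. It satisfies (ii) because $w$ does, and it satisfies (i) for large $m$ by (6.1). This proves (L2).

Call a sieve $R$ of $D$ *unavoidable* if, for every ray $z$ of $C$ and every arrow $g$ from the object under the base of $z$ to the target of $R$, some $gz_{0,m}$ lies in $R$. The unavoidable sieves form a topology. By (6.1) and (ii) it contains every $R_k$, and hence contains $J$.

Conversely, let $R\notin J$ be a sieve on $d$, and take any object $(d,n,\Sigma)$. The arrows $f$ satisfying (ii) form a $J$-covering sieve, since they form a finite intersection of pullbacks of the $R_k$. So $f^*R\notin J$ for one of them. Choose $n'>n$ and a finite $\Sigma'$ satisfying (i), and repeat with $f^*R$. This constructs a ray avoiding $R$.

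Thus $J$ consists exactly of the unavoidable sieves. As in Lemma 2.1, a map of presheaves on $D$ is therefore a local bijection if and only if its restriction is bijective on all stalks of $C$. Proposition 3.1 gives $\operatorname{Sh}(D,J)\simeq\operatorname{CAct}(C)$. ∎

## 7. Proof of Theorem D

### Firm equivalence

Let $\Gamma_0\leftarrow\Gamma_1\leftarrow\cdots$ be countable bipartite multigraphs, with graph maps preserving the two sides. Let $\Gamma$ be the inverse limit, taken as an abstract graph. Regard each graph as a poset in which an edge lies above its two endpoints. Write $b|n$ for the image of $b$ in $\Gamma_n$. The projections are bijective on principal down-sets.

For $a\in\Gamma_n$ and $b\in\Gamma_m$, put $a\prec b$ if $n<m$ and $a\le b|n$. This relation is transitive. Let $S_\Gamma=\{e_{ab}:a\prec b\}\cup\{0\}$, multiplied as matrix units.

**Lemma 7.1.** *The category of indecomposable firm left $S_\Gamma$-acts is equivalent to the category $[\Gamma^{\mathrm{op}},\mathbf{Set}_*]$ of presheaves of pointed sets.*

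*Proof.* In an indecomposable act $M$, the set $0M$ is a single point, which we take as base point. Write $\bigvee$ for wedges.

The semigroup $S_\Gamma$ is the wedge of the right ideals $R_a=\{e_{ab}:a\prec b\}\cup\{0\}$. For $a\in\Gamma_n$, let $a'$ range over its preimages in $\Gamma_{n+1}$. Left multiplication by the $e_{aa'}$ gives an injection $\bigvee_{a'}R_{a'}\to R_a$ whose image contains $R_aS_\Gamma$. This map is a local bijection.

Let $M$ be firm and put $M_a=R_aM$. Tensoring with $M$ and using Lemma 2.2 gives
$$M=\bigvee_aM_a,\qquad M_a\cong\bigvee_{a'}M_{a'}.$$
Iterating, each element of $M_a$ other than the base point determines a point $x\in\Gamma$ over $a$. Therefore
$$M_a\cong\bigvee_{x|n=a}N_x,\qquad\text{where } N_x=\varprojlim_k M_{x|k}.$$
For $y\le x$, the elements $e_{y|k,\,x|(k+1)}$ induce a map $N_x\to N_y$. This defines a pointed presheaf $N$.

Conversely, a pointed presheaf $N$ defines $M$ by the same wedge formulas. The element $e_{ab}$ sends the summand $N_x$ of $M_b$ into the summand $N_y$ of $M_a$, where $y\le x$ is the unique element over $a$. It collapses $M_{b'}$ for $b'\ne b$.

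This construction takes colimits to colimits of pointed acts. It takes the representable at $x$ to $P_z(S_\Gamma^1)$, where $z$ is the ray $(e_{x|k,\,x|(k+1)})_k$. That act is firm by Lemma 2.2, since tensoring with it is $P_z$. Firm acts are closed under colimits and include the one-point act, so $M$ is firm. The two constructions are mutually inverse. ∎

Let $x\in\mathbb N^{\mathbb N}$ code the binary relation $\{(i,j):x(\langle i,j\rangle)\text{ is odd}\}$, where $\langle\ ,\ \rangle$ is a computable pairing. Consider two equivalence relations on $\mathbb N^{\mathbb N}$:

- $x\sim y$ if the coded relations are isomorphic, or if neither is a well-order;
- $x\sim'y$ if the coded relations are equal.

They have $\aleph_1$ and $2^{\aleph_0}$ classes respectively, and every class has size $2^{\aleph_0}$.

Both relations are $\Sigma^1_1$. So each is the projection of the set of branches $(x,y,w)$ of a computable tree. By adding dummy coordinates, we arrange that every related pair has $2^{\aleph_0}$ witnesses $w$. At level $n$, take two copies of $\mathbb N^n$ as vertices and level $n$ of the tree as edges. This gives limit graphs $\Gamma,\Gamma'$ and computable semigroups $S_\Gamma,S_{\Gamma'}$.

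Each component of either limit graph is complete bipartite, with both sides and all edge multiplicities of size $2^{\aleph_0}$. The graph $\Gamma$ has $\aleph_1$ components, and $\Gamma'$ has $2^{\aleph_0}$.

Suppose the continuum hypothesis holds. Then $\Gamma\cong\Gamma'$. Every firm act is uniquely a disjoint union of indecomposable firm acts, so Lemma 7.1 shows that $S_\Gamma$ and $S_{\Gamma'}$ are firmly equivalent.

Conversely, a firm equivalence preserves indecomposable objects, and so gives $[\Gamma^{\mathrm{op}},\mathbf{Set}_*]\simeq[\Gamma'^{\mathrm{op}},\mathbf{Set}_*]$. An endomorphism of the identity functor is zero or the identity on each representable, subject only to this choice being constant on components. These endomorphisms thus form the semilattice of subsets of the set of components. Counting its atoms gives $\aleph_1=2^{\aleph_0}$.

### Morita equivalence

For a homomorphism $\theta\colon C\to S$, consider the following conditions.

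- **(E1)** Every ray $y$ of $S$ has a segment $y_{m,n}$ in $\theta(C)$.
- **(E2)** For every arrow $w$ of $C$ and ray $y$ of $S$, there are $0<m<n$ and composable arrows $u,w'$ such that $u$ has the same target as $w$, $\theta(u)=\theta(w)y_{0,m}$ and $\theta(w')=y_{m,n}$.

Together they imply (L3). Start with an arrow supplied by (E1), and apply (E2) repeatedly to the latest $w'$ and the remaining tail of $y$. The successive arrows $u$ form a ray that lifts a contraction of $y$.

Both projections constructed in §3 satisfy (E1). They also satisfy (E2), by Lemma 3.2 applied to the ray $(\theta(w),y_1,y_2,\dots)$. For $S$ we prescribe the target of $w$ as the initial map, and for $T$ we prescribe a witness of $w$.

So countable semigroups are Morita equivalent if and only if some countable semigroupoid has homomorphisms to both that satisfy (L1), (L2), (E1) and (E2). Each of these conditions is $\Pi^1_1$, so the relation is $\Sigma^1_2$. By Shoenfield's absoluteness theorem, it is unchanged by forcing. ∎
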